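\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\re}{\operatorname{Re}}

\title{Cyclotomic Identity Testing without Linnik's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cyclotomic identity testing (CIT) asks whether a polynomial, presented as an
algebraic circuit, vanishes at $e^{2\pi i/n}$, where $n$ is written in binary.
Balaji, Perifel, Shirmohammadi and Worrell placed this problem in $\BPP$ under
the generalised Riemann hypothesis (GRH) and in $\coNP$ with no hypothesis.
Their proof imports two substantial results: the prime number theorem for
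arithmetic progressions under GRH, and a quantitative form of Linnik's theorem.
We give a short proof that imports no theorem on the distribution of primes.
Both complexity bounds follow from one inequality, which we obtain from a single
Taylor expansion near the point~$1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A number computed by a small algebraic circuit can have exponentially many
digits, so the usual way to test it for zero is to reduce modulo a prime. When
the circuit involves an $n$-th root of unity, one takes a prime
$p\equiv 1 \pmod n$, so that the root has a counterpart in $\Fp$. The hard part
is to show that enough such primes have polynomially many digits. The purpose of
this paper is to prove this, and the resulting complexity bounds, with as little
machinery as possible.

We use the model of~\cite{BPSW}. A \emph{circuit} is a directed acyclic graph
with one sink. Each source holds a monomial $x^e$. Every other vertex computes
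either the product of its inputs or an integer linear combination of them, with
the coefficients written on the incoming edges. The \emph{size} of the circuit
is its number of edges plus the total bit-length of its coefficients and
exponents. An instance of \emph{Cyclotomic Identity Testing} (CIT) consists of a
circuit, computing some $f\in\Z[x]$, and a positive integer $n$ in binary. The
question is whether $f(\zeta_n)=0$, where $\zeta_n=e^{2\pi i/n}$. We reprove the
main theorem of~\cite{BPSW}:

\begin{restatable}{theorem}{theomain}\label{theo:main}
Under GRH, CIT belongs to $\BPP$. With no hypothesis, CIT belongs to $\coNP$.
\end{restatable}

The proof in~\cite{BPSW} quotes a different estimate for each half. The first is
the prime number theorem for progressions under
GRH~\cite[Chapter~20]{Davenport}, which rests on the functional equation and the
explicit formula. The second is a counting form of Linnik's
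theorem~\cite[Corollary~18.8]{IK}, which also needs a log-free zero-density
estimate and the Deuring--Heilbronn phenomenon.

We need none of these tools, and no sieve. We form the Dirichlet series of the
primes on which the test succeeds. After multiplication by a suitable factor, it
extends to a small disc around~$1$, with a known positive value at the centre.
Cauchy's estimate shows that polynomially many Taylor coefficients account for
almost all of this value. Those coefficients are barely affected by primes with
too many digits. Hence there must be useful primes with few digits
(Proposition~\ref{prop:primes}).

The algorithm and its analysis also become shorter. We sample an $n$-th root of
unity directly instead of looking for a generator of $\Fp^*$. We never have to
show that a random prime is likely to be useful, only that it is useful with
inverse-polynomial probability. The price is a larger polynomial: on inputs of
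size $s$ our primes have $O(s^{17})$ bits, against $O(s)$ bits in~\cite{BPSW}.

\subsection{Related work}

Zero testing of integer circuits by modular reduction goes back to
Sch\"onhage~\cite{Schonhage}. Rojas~\cite{Rojas} used primes $p\equiv1\pmod n$,
supplied by Linnik's theorem, to detect torsion points. From~\cite{BPSW} we keep
the reduction to $\Fp$ with its norm bound (Proposition~\ref{prop:reduce}), the
idea of checking the order of an element at small primes only, and the general
form of the certificate. The modular approach is extended to radicals
in~\cite{BNSW}.

Proposition~\ref{prop:primes} is not a new fact about primes. It also follows
from the two estimates quoted above, or from Page's form of the prime number
theorem for progressions~\cite[Chapter~20]{Davenport}. Our contribution is the
short route to it. There are proofs of Linnik's theorem that avoid
zero-density estimates, such as~\cite{MMT}. The closest recent result is due to
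Granville~\cite[Theorem~4]{Granville}, building on work of Pollack. He bounds
essentially the same weighted sum as we do, with far smaller primes, using the
Brun--Titchmarsh inequality, the linear sieve, and the method by which OpenAI
excluded Siegel zeros~\cite{OpenAISiegel} (see also~\cite{Kerr}). A zero-free
half-plane for Dirichlet $L$-functions~\cite{OpenAIQuasi} and GRH
itself~\cite{Alpoge} have also been announced this year. Our proof of
Theorem~\ref{theo:main} is independent of all these results.
Corollary~\ref{cor:uncond} records how one of them removes the hypothesis.

The analytic ideas that we combine are classical. In
Proposition~\ref{prop:exceptional}, the uniqueness argument is a variant of the
positivity arguments of Mertens and Landau~\cite[Chapters~13--14]{Davenport}.
The lower bound for real characters is the Lambert-series argument of Gelfond
and Monsky~\cite{Monsky}, and the conditional bound is a weak form of one due to
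Littlewood. Playing Cauchy's estimate against non-negative Taylor coefficients
is the method of Estermann's proof of Siegel's theorem~\cite{Estermann}.
Koukoulopoulos~\cite{Koukoulopoulos} uses high derivatives of $L'/L$ to count
primes in progressions.

\section{Preliminaries}\label{sec:pre}

Throughout, $s$ is an integer larger than a suitable absolute constant, and
$1\le n\le 2^s$. Constants in $O(\cdot)$ are absolute, and the letters $p,q$
denote primes. We put
\[
 \delta:=s^{-15},\qquad J:=s^{17},\qquad
 \Delta:=\{z\in\mathbb{C}:|z-1|\le3\delta\}.
\]
Since $n$ has at most $s$ prime divisors, Euler's function satisfies
\begin{equation}\label{eq:phi}
 \frac{\varphi(n)}{n}=\prod_{q\mid n}\Big(1-\frac1q\Big)
 \ge\prod_{i=2}^{s+1}\Big(1-\frac1i\Big)=\frac1{s+1}.
\end{equation}

All characters are Dirichlet characters modulo $n$, and $\chi_0$ is the principal
one. The sum $\sum_\chi\chi(m)$ is $\varphi(n)$ if $m\equiv1\pmod n$ and is $0$
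otherwise, and each $\chi\ne\chi_0$ sums to zero over a period. Let
$\Lambda(m)=\ln p$ if $m>1$ is a power of $p$, and $\Lambda(m)=0$ otherwise. For
$\re z>1$, the Euler product of $L(z,\chi)=\sum_{m\ge1}\chi(m)m^{-z}$ gives
\begin{equation}\label{eq:euler}
 L(z,\chi)=\exp\sum_{m\ge2}\frac{\chi(m)\Lambda(m)}{m^z\ln m},
 \qquad
 -\frac{L'}{L}(z,\chi)=\sum_{m\ge2}\frac{\chi(m)\Lambda(m)}{m^z}.
\end{equation}
With $1$ in place of $\chi(m)$, the same formulas hold for the Riemann zeta
function, which we denote by $Z(z)$. It has a simple pole at $1$, and
$Z(1+t)\le1+1/t$ for $t>0$. GRH states that no $L(z,\chi)$ vanishes in
$\re z>1/2$.

Beyond these basic facts we use Cauchy's estimate, the irreducibility of the
cyclotomic polynomial $\Phi_n$, and polynomial-time primality
testing~\cite{AKS}. We also use Harnack's inequality: if $u\ge0$ is harmonic on
$|z-a|<R$, then $u(a)\le3u(a+R/2)$.

\begin{proposition}\label{prop:upper}
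Let $\chi\ne\chi_0$. Then $L(z,\chi)$ is holomorphic for $\re z>0$, and
$|L(z,\chi)|\le3s$ for $|z-1|\le1/s$. On $\Delta$ we have $L'(z,\chi)=O(s^2)$
and $L(z,\chi)=L(1,\chi)+O(s^{-13})$.
\end{proposition}

\begin{proof}
The sums $S(y)=\sum_{m\le y}\chi(m)$ satisfy $|S(y)|\le\min(y,n)$. By partial
summation, the series for $L(z,\chi)$ converges for $\re z>0$ to the holomorphic
function $z\int_1^\infty S(y)y^{-z-1}\,dy$. For $|z-1|\le1/s$ its modulus is at
most
\[
 2\int_1^{2^s}y^{1/s-1}\,dy+2\cdot2^s\int_{2^s}^\infty y^{1/s-2}\,dy
 \le 2s+8\le 3s.
\]
Cauchy's estimate on discs of radius $1/(2s)$ gives the bound on $L'$.
Integrating that bound from $1$ to $z$ gives the last claim.
\end{proof}

\section{A Lower Bound for Primes Congruent to 1}\label{sec:primes}

In this section we produce the primes that the algorithm needs. Call a character
$\chi\ne\chi_0$ \emph{exceptional} if $|L(1,\chi)|<s^{-12}$.

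\begin{proposition}\label{prop:exceptional}
\begin{enumerate}
\item At most one character is exceptional.
\item An exceptional character $\chi$ is real and satisfies
      $L(1,\chi)\ge1/(18n)$.
\item Under GRH no character is exceptional.
\end{enumerate}
\end{proposition}

\begin{proof}
For Item~1, suppose that $\chi\ne\psi$ are both exceptional, and let
$\sigma=1+\delta$. The quantity
$3+2\re\big(\chi(m)+\psi(m)+\chi(m)\overline{\psi}(m)\big)$ equals
$|1+\chi(m)+\psi(m)|^2$ if $\gcd(m,n)=1$, and equals $3$ otherwise. It is thus
non-negative, and~\eqref{eq:euler} yields
\[
 Z(\sigma)^3\,
 \big|L(\sigma,\chi)\,L(\sigma,\psi)\,L(\sigma,\chi\overline\psi)\big|^2\ge1.
\]
But $\chi\overline\psi\ne\chi_0$, so by Proposition~\ref{prop:upper} the left
side is $O\big(s^{45}(s^{-12}\cdot s^{-12}\cdot s)^2\big)=O(1/s)$, a
contradiction.

For Item~2, note that $\overline\chi$ is also exceptional, so $\chi$ is real by
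Item~1. The function $r(m)=\sum_{d\mid m}\chi(d)$ is multiplicative, with
$r(q^i)=1+\chi(q)+\dots+\chi(q)^i$. Hence $r(m)\ge0$ for all $m$, and $r(m)\ge1$
when $m$ is a square. Take $t=(3n)^{-2}$. Keeping only the first $3n$ squares,
we get
\[
 n<\frac{3n}{e}\le\sum_{m\ge1}r(m)e^{-tm}
 =\sum_{d\ge1}\frac{\chi(d)}{e^{td}-1}
 =\frac{L(1,\chi)}{t}-\sum_{d\ge1}\chi(d)\,\eta(td),
\]
where $\eta(y)=1/y-1/(e^y-1)$. Since $\eta'(y)=(2\sinh(y/2))^{-2}-y^{-2}<0$, the
function $\eta$ decreases from $1/2$ to $0$ on $(0,\infty)$. By partial
summation the last sum has modulus at most $n/2$. Therefore
$L(1,\chi)\ge tn/2=1/(18n)$.

For Item~3, let $\chi\ne\chi_0$. By GRH and Proposition~\ref{prop:upper}, the
function $u(z)=\ln\big(3s/|L(z,\chi)|\big)$ is harmonic and non-negative on
$|z-1|<1/s$. At $\sigma=1+1/(2s)$, Equation~\eqref{eq:euler} gives
$|L(\sigma,\chi)|\ge1/Z(\sigma)\ge1/(3s)$. Harnack's inequality now gives
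$u(1)\le3\ln(9s^2)$, that is, $|L(1,\chi)|\ge1/(243s^5)>s^{-12}$.
\end{proof}

Given a non-zero integer $N$, call a prime $p$ \emph{good} if
$p\equiv1\pmod n$ and $p\nmid N$. The next proposition is all that we carry over
to Section~\ref{sec:alg}.

\begin{proposition}\label{prop:primes}
Suppose that $1\le|N|\le2^{4^s}$, and let
\[
 W:=\varphi(n)\sum_{\substack{p\le2^J\\ p\text{ good}}}\frac{\ln p}{p}.
\]
Then $W>0$. If no character is exceptional, in particular under GRH, then
$W\ge1/2$.
\end{proposition}

\begin{proof}
Put $g(z)=(z-1)L(z,\chi_1)$ if there is an exceptional character $\chi_1$, and
$g(z)=z-1$ otherwise. Let $\lambda=g'(1)$. Then $\lambda\ge2^{-s}/18$ in the
first case and $\lambda=1$ in the second, so it suffices to prove that
$W\ge\lambda/2$. Note that $|g|\le9s\delta\le1/2$ on $\Delta$.

\medskip\noindent\textbf{Continuation.}
Let $c_m=1+\sum_{\chi\ne\chi_0}\chi(m)$, so that $|c_m|\le n$. For a prime
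$p\nmid nN$, the value $c_p$ is $\varphi(n)$ if $p$ is good and $0$ otherwise.
No good prime divides $nN$. Hence by~\eqref{eq:euler}, for $\re z>1$,
\begin{equation}\label{eq:D}
 D(z):=\varphi(n)\sum_{p\text{ good}}\frac{\ln p}{p^z}
 =-\frac{Z'}{Z}(z)-\sum_{\chi\ne\chi_0}\frac{L'}{L}(z,\chi)-B(z),
\end{equation}
where $B(z)$ is the sum of $c_m\Lambda(m)m^{-z}$ over the primes $m$ dividing
$nN$ and the prime powers $m=p^i$ with $i\ge2$. We examine the terms on the
right, on the disc $\Delta$.
\begin{itemize}
\item The series $B$ converges absolutely for $\re z>1/2$. It is holomorphic on
$\Delta$, with $|B|\le n\,(\ln|nN|+O(1))=O(8^s)$.
\item If $\chi\ne\chi_0$ is not exceptional, then $|L(z,\chi)|\ge s^{-12}/2$ by
Proposition~\ref{prop:upper}. So $L'/L$ is holomorphic and is $O(s^{14})$.
\item If $\chi_1$ exists, then $g(z)\frac{L'}{L}(z,\chi_1)=(z-1)L'(z,\chi_1)$.
This is holomorphic, is $O(1)$, and vanishes at $1$.
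\item We have $-Z'/Z=1/(z-1)+O(1)$. So $-gZ'/Z$ is holomorphic, is $O(s)$, and
takes the value $\lambda$ at $1$.
\end{itemize}
Since $g(1)=0$, it follows that $E:=gD$ extends holomorphically to $\Delta$,
with $E=O(8^s)$ and $E(1)=\lambda$.

\medskip\noindent\textbf{Expansion.}
Substitute $z=1+\delta-\delta w$. This maps the disc $|w|\le2$ into $\Delta$ and
sends $w=1$ to $z=1$. Let $e_k$, $g_k$, $d_k$ be the Taylor coefficients of $E$,
$g$, $D$ at $w=0$. Cauchy's estimate gives $e_k=O(8^s2^{-k})$ and
$\sum_k|g_k|\le1$, while
\[
 d_k=\varphi(n)\sum_{p\text{ good}}\frac{\ln p}{p^{1+\delta}}\cdot
 \frac{(\delta\ln p)^k}{k!}\ \ge 0 .
\]
Since $\lambda=\sum_ke_k$ and $e_k=\sum_{i+j=k}g_id_j$, we obtain
\begin{equation}\label{eq:lower}
 \lambda-O(4^{-s})\le\Big|\sum_{k\le5s}e_k\Big|\le\sum_{k\le5s}d_k .
\end{equation}
For $t\ge0$, the sum $\sum_{k\le5s}t^k/k!$ is at most $e^t$ and also at most
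$2^{5s}e^{t/2}$. Put $t=\delta\ln p$, and apply the first bound when $p\le2^J$
and the second when $p>2^J$. This gives
\begin{equation}\label{eq:upper}
 \sum_{k\le5s}d_k
 \le W+2^{6s}\sum_{p>2^J}\frac{\ln p}{p^{1+\delta/2}}
 \le W+2^{6s-J\delta/4}\sum_{m\ge1}\frac{\ln m}{m^{1+\delta/4}}
 =W+O(4^{-s}),
\end{equation}
because $J\delta=s^2$ and the last sum is $O(\delta^{-2})=O(s^{30})$.
By~\eqref{eq:lower} and~\eqref{eq:upper}, $W\ge\lambda-O(4^{-s})\ge\lambda/2$.
\end{proof}

\section{A Randomised Algorithm and a Certificate for CIT}\label{sec:alg}

Fix an instance of CIT, with polynomial $f$ and order $n$. Let $s$ be the size
of the circuit plus the bit-length of $n$, increased if necessary to the
constant of Section~\ref{sec:pre}. We first transfer the question to a finite
field.

\begin{proposition}\label{prop:reduce}
\begin{enumerate}
\item If $f(\zeta_n)=0$, then $f(\omega)=0$ for every prime $p$ and every
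$\omega\in\Fp^*$ of order $n$.
\item If $f(\zeta_n)\ne0$, then there is an integer $N$ with
$1\le|N|\le2^{4^s}$ such that $f(\omega)\ne0$ for every prime $p\nmid N$ and
every $\omega\in\Fp^*$ of order $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
An element $\omega$ of order $n$ is a root of $x^n-1=\prod_{d\mid n}\Phi_d$ and
of no $x^d-1$ with $0<d<n$, so $\Phi_n(\omega)=0$. Any polynomial in $\Z[x]$
that vanishes at $\zeta_n$ is a multiple of $\Phi_n$ in $\Z[x]$, and therefore
vanishes at $\omega$. This proves Item~1.

For Item~2, let $F(x)=\prod_af(x^a)$, where $a$ ranges over the integers in
$\{1,\dots,n\}$ coprime to $n$, and let $N=F(\zeta_n)$. Being symmetric in the
roots of $\Phi_n$, the number $N$ is an integer. It is non-zero because $\Phi_n$
is irreducible. The polynomial $F-N$ vanishes at $\zeta_n$, so $F(\omega)=N$ in
$\Fp$. As $f$ divides $F$, we get $f(\omega)\ne0$ whenever $p\nmid N$.

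To bound $N$, evaluate the circuit gate by gate at a complex root of unity.
Suppose that all values so far have modulus at most $H\ge2$, and that the edges
into the next gate, with their labels, contribute $t$ to the size. The new value
then has modulus at most $\max(H^t,2^tH)\le H^{2^t}$. Starting from $H=2$, the
output has modulus at most $2^{2^s}$. Finally, $N$ is a product of at most $2^s$
such outputs.
\end{proof}

\begin{figure}[t]
\begin{center}
\begin{tabular}{rp{.88\textwidth}}
\hline
\multicolumn{2}{c}{\bf A Randomised Test at a Root of Unity}\\
\hline
& {\bf Input:} A circuit for $f$ and an integer $n$, of total size at most $s$.\\
\hline
& {\bf Output:} `Zero' or `Non-Zero', as a verdict on $f(\zeta_n)$.\\
\hline
& Set $J:=s^{17}$ and run $J^3$ independent rounds of Lines 1--3.\\
1: & Draw $j$ uniformly from $\{1,\dots,J\}$, then $k$ uniformly from
$\{1,\dots,2^j\}$. Set $p:=kn+1$. Abandon the round if $p$ is composite.\\
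2: & Draw $h$ uniformly from $\Fp^*$ and set $\omega:=h^k$. Abandon the round if
$\omega^{n/q}=1$ for some prime $q\le J^4$ that divides $n$.\\
3: & If $f(\omega)\ne0$ in $\Fp$, halt with `Non-Zero'.\\
4: & If no round has halted, answer `Zero'.\\
\hline
\end{tabular}
\caption{The algorithm used in the proof of Theorem~\ref{theo:main}}
\label{fig:alg}
\end{center}
\end{figure}

Propositions~\ref{prop:primes} and~\ref{prop:reduce} now give both complexity
bounds.

\theomain*

\begin{proof}
When $f(\zeta_n)\ne0$, the word \emph{good} refers to the integer $N$ of
Proposition~\ref{prop:reduce}.

\medskip\noindent\textbf{Membership in $\coNP$.}
A certificate for $f(\zeta_n)\ne0$ consists of the prime factorisation of $n$, a
prime $p\le2^J$, and an element $\omega\in\Fp^*$. The verifier checks the
factorisation and the primality of $p$. It then checks that $\omega^n=1$, that
$\omega^{n/q}\ne1$ for each prime $q\mid n$, and that $f(\omega)\ne0$. All of
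this takes polynomial time, using repeated squaring for powers. If the checks
pass then $\omega$ has order $n$, so $f(\zeta_n)\ne0$ by
Proposition~\ref{prop:reduce}(1). Conversely, let $f(\zeta_n)\ne0$. Since $W>0$,
there is a good prime $p\le2^J$. The group $\Fp^*$ is cyclic of order divisible
by $n$, so it has an element $\omega$ of order $n$. This $\omega$ passes the
checks by Proposition~\ref{prop:reduce}(2).

\medskip\noindent\textbf{Membership in $\BPP$.}
The algorithm of Figure~\ref{fig:alg} runs in polynomial time, and its uniform
choices can be simulated by fair coins with exponentially small error. Given
$p$, the element $\omega$ of Line~2 is uniformly distributed on the cyclic
subgroup of $\Fp^*$ of order $n$.

Suppose that $f(\zeta_n)=0$. A round can halt only if $\omega$ has order less
than $n$ and yet survives Line~2. In that case $\omega^{n/q}=1$ for some prime
$q\mid n$ with $q>J^4$. There are at most $s$ such primes, and for each of them
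this event has probability $1/q$. So the algorithm errs with probability at most
$J^3\cdot s/J^4=s/J<1/3$.

Suppose that $f(\zeta_n)\ne0$, and let $p=kn+1\le2^J$ be good. Some
$j\in\{1,\dots,J\}$ satisfies $k\le2^j\le2k$. Hence Line~1 selects $p$ with
probability at least
\[
 \frac1{2Jk}\ge\frac{n}{2Jp}\ge\frac{1}{2J^2}\cdot\frac{\varphi(n)\ln p}{p}.
\]
Summing over $p$, a round selects a good prime with probability at least
$W/(2J^2)$. Under GRH this is at least $1/(4J^2)$, by
Proposition~\ref{prop:primes}. Given such a prime, $\omega$ has order $n$ with
probability at least $1/(s+1)$, by~\eqref{eq:phi}. If it does, then it survives
Line~2 and the round halts, by Proposition~\ref{prop:reduce}(2). So the
probability that none of the $J^3$ rounds halts is at most
$\exp\big(-J/(4s+4)\big)<1/3$.
\end{proof}

GRH was used only to rule out an exceptional character. A recent preprint of
Granville~\cite[Corollary~3]{Granville}, based on~\cite{OpenAISiegel}, gives an
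absolute constant $c>0$ such that $L(1,\chi^*)\ge c/\ln m$ for every real
primitive character $\chi^*$ of conductor $m>1$. Quoting that bound, we can drop
the hypothesis.

\begin{corollary}\label{cor:uncond}
CIT belongs to $\BPP$.
\end{corollary}

\begin{proof}
An exceptional character $\chi$ is real, so it is induced by some such $\chi^*$
of conductor at most $n$. By~\eqref{eq:phi},
\[
 L(1,\chi)=L(1,\chi^*)\prod_{q\mid n}\Big(1-\frac{\chi^*(q)}{q}\Big)
 \ge\frac{c}{s(s+1)}>s^{-12},
\]
a contradiction. Hence $W\ge1/2$, and the analysis of Figure~\ref{fig:alg}
applies unchanged.
\end{proof}

\end{document}
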